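\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\OR}{{\mathcal O}_R}

\begin{document}
\title[$C^*$-algebras of rational functions]
{A short proof of simplicity and pure infiniteness for
$C^*$-algebras of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational function $R$ of degree at least two determines a
Cuntz-Pimsner algebra $\OR$ over its Julia set. Kajiwara and Watatani
proved that $\OR$ is simple and purely infinite. We give a short proof
of their theorem from the defining relations. A single sequence of
isometries, concentrating at one point of the Julia set, compresses
every element of $\OR$ to a scalar in the limit, and both properties
follow at once. The Julia set may contain critical points.
\end{abstract}

\maketitle

\section{Introduction}

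For a rational function $R$ with Julia set $J_R$, Kajiwara and Watatani
\cite{KW1} defined a $C^*$-algebra $\OR$ by applying Pimsner's
construction \cite{Pi} to a Hilbert bimodule $X$ over $A=C(J_R)$.
Unlike the earlier groupoid of Deaconu and Muhly \cite{DM}, the
bimodule retains the critical points. The main theorem
\cite[Theorem 3.8]{KW1} states that $\OR$ is simple and purely infinite
whenever $\deg R\ge 2$. In this note we give a simpler proof of it.

The proof in \cite{KW1} follows the pattern of Cuntz \cite{C}.
A positive element is approximated by an algebraic one. The part of
degree zero is realized as an operator on $X^{\otimes n}$, by the
structure theorem for the fixed point algebra of the gauge action, and
$X^{\otimes n}$ is realized as a space of functions. Three successive
compressions then remove the other degrees, carry the result into $A$,
and turn it into the identity. Each of them depends on the given
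element and needs its own norm estimate. This approach was extended to
algebraic correspondences in \cite{KW2}. Bardadyn, Kwa\'sniewski and
Lebedev \cite[Example 8.7]{BKL} recover the theorem from a criterion
for minimal contractive transfer operators, which is much more general
and rests on their uniqueness and simplicity theorems for such crossed
products. Schweizer's criterion \cite{S} gives simplicity alone.

We construct one sequence of isometries $V_k\in\OR$ in advance, such
that
\[
 V_k^*wV_k\longrightarrow\omega(w)I \qquad\text{for every } w\in\OR ,
\]
where $\omega$ is a gauge invariant state. The convergence only has to
be checked on $D^mD^{*n}$ for a single isometry $D$. If
$\omega(z_1wz_2)\neq0$ for some $z_1,z_2$, then $V_k^*z_1wz_2V_k$ is
eventually invertible, which is what the theorem asks for. The
remaining elements $w$ form a proper gauge invariant ideal, and a short
induction shows that such an ideal is zero. Hence we never have to
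choose a compression that almost preserves the norm of a given element.
We use neither the tensor powers of $X$ nor the structure theorem for
the fixed point algebra, and we assume no uniqueness theorem. The
critical points are dealt with by choosing one orbit that misses them.

The ingredients have precedents. The isometry $D$ comes from \cite{E}
and \cite{KW1}, and Lemma \ref{lemma:isometry} is the normalization
step in the proof of \cite[Lemma 3.4]{KW1}. Lemma \ref{lemma:limit} is
an explicit form of the excision of states of Akemann, Anderson and
Pedersen \cite{AAP}, and its case $m\ne n$ adapts an argument of
Archbold and Spielberg \cite{AS} at a point with trivial isotropy.
Isometries that implement a state by compression are familiar in the
study of pure infiniteness; see for example \cite{Ku} and \cite{GJKPR}.
Lemma \ref{lemma:ideal} is essentially a case of the gauge invariant
uniqueness theorem \cite{FMR}, \cite{Ka}, and we prove it in full by a
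version of the usual argument. Our contribution is to observe that one
explicit limit can replace the estimates in Lemmas 3.4--3.7 and
Theorem 3.8 of \cite{KW1}.

\section{Rational functions and Cuntz-Pimsner algebras}

Throughout, $R$ is a rational function of degree $d\ge2$ and $R^n$ is
its $n$-th iterate. We need two classical facts
\cite[Theorems 3.2.4, 4.2.4 and 4.2.5]{B}.
\begin{itemize}
\item[(J1)] $J_R$ is compact and uncountable, and
$R(J_R)=J_R=R^{-1}(J_R)$.
\item[(J2)] If $U$ is a non-empty relatively open subset of $J_R$, then
$R^n(U)=J_R$ for all sufficiently large $n$.
\end{itemize}

Let $e(x)$ be the branch index, that is, the local degree, of $R$ at
$x$. For $a\in A=C(J_R)$ put
\[
 \alpha(a)=a\circ R,\qquad
 L(a)(y)=\frac1d\sum_{x\in R^{-1}(y)}e(x)a(x).
\]
The $d$ solutions of $R(x)=y$, counted with multiplicity, vary
continuously with $y$, so $L$ is a unital positive map of $A$ into
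itself. Its powers are given by
\begin{equation}\label{eq:L}
 L^n(a)(y)=d^{-n}\sum_{x\in R^{-n}(y)}e_n(x)a(x),
\end{equation}
where $e_n(x)=e(x)e(R(x))\cdots e(R^{n-1}(x))$ is the branch index of
$R^n$.

We identify the graph of $R|_{J_R}$ with $J_R$ through the first
coordinate. The Hilbert bimodule of \cite{KW1} is then $X=C(J_R)$, with
\[
 \phi(a)\xi=a\xi,\qquad \xi\cdot a=\xi\alpha(a),\qquad
 (\xi|\eta)_A=d\,L(\overline{\xi}\eta)
\]
for $a\in A$ and $\xi,\eta\in X$. Let $K(X)$ be the closed linear span
of the operators $\theta_{\xi,\eta}:\zeta\mapsto\xi\cdot(\eta|\zeta)_A$.

\medskip\noindent
{\bf Definition} (\cite{KW1}, \cite{Pi}).
The algebra $\OR$ is the Cuntz-Pimsner algebra of $X$. It contains $A$
as a unital subalgebra, and it is the universal $C^*$-algebra generated
by $A$ and elements $S_\xi$, linear in $\xi\in X$, such that
\begin{gather}
 aS_\xi=S_{\phi(a)\xi},\qquad S_\xi a=S_{\xi\cdot a},\qquad
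 S_\xi^*S_\eta=(\xi|\eta)_A, \label{eq:T}\\
 a=i_K(\phi(a))\quad\text{whenever }\phi(a)\in K(X). \label{eq:CP}
\end{gather}
Here $i_K:K(X)\to\OR$ is the $*$-homomorphism with
$i_K(\theta_{\xi,\eta})=S_\xi S_\eta^*$. The gauge action
$(\gamma_t)_{t\in\mathbb R}$ fixes $A$ and multiplies each $S_\xi$ by
$e^{it}$.

\medskip
By \eqref{eq:T} we have $\|S_\xi\|^2=\|(\xi|\xi)_A\|$ and
$i_K(T)S_\xi=S_{T\xi}$ for $T\in K(X)$. Let $D=S_{\xi_0}$, where
$\xi_0$ is the constant function $d^{-1/2}$. Since $X=\phi(A)\xi_0$,
the algebra $\OR$ is generated by $A$ and $D$. Moreover \eqref{eq:T}
gives
\begin{equation}\label{eq:D}
 Da=\alpha(a)D,\qquad aD^*=D^*\alpha(a),\qquad D^*aD=L(a).
\end{equation}
We call $aD^mD^{*n}b$, with $a,b\in A$ and $m,n\ge0$, a {\it monomial}.
By \eqref{eq:D}, the set of monomials is stable under left
multiplication by $A$, $D$ and $D^*$. It contains $I$, so its linear
span is dense in $\OR$.

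Finally we recall Cuntz's characterization, which is also the one used
in \cite{KW1}. A unital $C^*$-algebra other than $\mathbb C$ is simple
and purely infinite if and only if for each $w\ne0$ there are $z_1,z_2$
with $z_1wz_2=I$ (see \cite[Section 4.1]{Ro}).

\section{Simplicity and pure infiniteness}

\begin{lemma}\label{lemma:isometry}
Let $g\in A$ be non-zero. For all sufficiently large $n$ there exists
$f\in gA$ such that $fD^n$ is an isometry.
\end{lemma}

\begin{proof}
By (J2) and \eqref{eq:L}, the function
$c=L^n(|g|^2)=(gD^n)^*(gD^n)$ is strictly positive for all large $n$.
Then $gD^nc^{-1/2}=g\alpha^n(c^{-1/2})D^n$ is an isometry.
\end{proof}

Fix $p\in J_R$ such that the points $p,R(p),R^2(p),\dots$ are distinct
and none of them is critical. Such a point exists because $J_R$ is
uncountable, whereas each $R^n$ has finitely many critical points and,
as $d\ge2$, each equation $R^m(x)=R^n(x)$ with $m\ne n$ has finitely
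many solutions. Let $U_k$ be the open ball in $J_R$ with center $p$ and
spherical radius $1/k$. By Lemma \ref{lemma:isometry} we can choose
isometries
\[
 V_k=f_kD^{n_k},\qquad n_k\ge k,\qquad
 f_k\in A,\quad f_k=0\text{ outside }U_k .
\]
Note that $L^{n_k}(|f_k|^2)=V_k^*V_k=I$.

\begin{lemma}\label{lemma:limit}
There exists a gauge invariant state $\omega$ on $\OR$ such that
$\|V_k^*wV_k-\omega(w)I\|\to0$ for every $w\in\OR$.
\end{lemma}

\begin{proof}
For $a\in A$, the positivity of $L$ gives
\begin{equation}\label{eq:eigen}
 \|aV_k-a(p)V_k\|^2=\bigl\|L^{n_k}(|a-a(p)|^2|f_k|^2)\bigr\|
 \le\sup_{U_k}|a-a(p)|^2\to0 .
\end{equation}
The maps $w\mapsto V_k^*wV_k$ are linear contractions, so it suffices
to prove convergence to a scalar when $w$ is a monomial. By
\eqref{eq:eigen} and its adjoint, we may assume that $w=D^mD^{*n}$.

Suppose that $m\neq n$. Take $h\in A$ with $h(R^m(p))=1$ and
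$h(R^n(p))=0$. By \eqref{eq:D} we have
$\alpha^m(h)w=D^mhD^{*n}=w\alpha^n(h)$. Hence, by \eqref{eq:eigen},
\[
 V_k^*wV_k=V_k^*(I-\alpha^m(h))wV_k+V_k^*w\alpha^n(h)V_k\to0 .
\]

Suppose that $m=n$. The point $p$ is not critical for $R^m$. So for
large $k\ge m$, the map $R^m$ is injective on $U_k$ and $e_m=1$ there.
The sum \eqref{eq:L} for $L^m(f_k)(y)$ then has at most one non-zero
term, and $|L^m(f_k)|^2=d^{-m}L^m(|f_k|^2)$. Since
$D^{*m}V_k=L^m(f_k)D^{n_k-m}$, we get
\[
 V_k^*wV_k=L^{n_k-m}(|L^m(f_k)|^2)=d^{-m}L^{n_k}(|f_k|^2)=d^{-m}I .
\]

Thus the scalar limit $\omega(w)$ exists for all $w$. As a limit of
unital positive maps, $\omega$ is a state. It is gauge invariant
because it vanishes on the monomials with $m\ne n$, and $\gamma_t$
fixes the other monomials.
\end{proof}

\begin{lemma}\label{lemma:ideal}
Every proper gauge invariant closed two-sided ideal $N$ of $\OR$ is
zero.
\end{lemma}

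\begin{proof}
A proper ideal contains no isometry, so $N\cap A=0$ by Lemma
\ref{lemma:isometry}. Put $B_0=A$, and for $n\ge1$ put
\[
 K_n=\overline{\operatorname{span}}\,
 \{S_\xi bS_\eta^*\ ;\ \xi,\eta\in X,\ b\in B_{n-1}\},
 \qquad B_n=A+K_n .
\]
By \eqref{eq:T} and induction, $K_n$ is a $C^*$-algebra with
$AK_n\subset K_n$, and $B_n$ is a $C^*$-algebra, since the sum of a
$C^*$-subalgebra and a closed ideal is closed. We also have
$B_{n-1}\subset B_n$, $S_\xi^*B_nS_\xi\subset B_{n-1}$ and
$K_1=i_K(K(X))$.

We show by induction that $N\cap B_n=0$. Let $n\ge 1$ and
$w=a+c\in N$, with $a\in A$ and $c\in K_n$. Then
$S_\xi^*w^*wS_\xi\in N\cap B_{n-1}=0$, so $wS_\xi=0$ for all
$\xi\in X$. Hence $wu_\lambda=0$ for an approximate unit $(u_\lambda)$
of $K_1$. Since $S_\eta S_\eta^*\in K_1$, we have
$S_\eta^*u_\lambda\to S_\eta^*$ for all $\eta\in X$. Therefore
\[
 c=\lim_\lambda cu_\lambda=-\lim_\lambda au_\lambda\in K_1 ,
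\]
say $c=i_K(T)$ with $T\in K(X)$. Now $S_{(\phi(a)+T)\xi}=wS_\xi=0$ for
all $\xi$, so $\phi(a)=-T\in K(X)$. By \eqref{eq:CP} we get $a=-c$,
that is, $w=0$.

The quotient map by $N$ is thus isometric on each $B_n$, and hence on
$B=\overline{\bigcup_nB_n}$. The average
$E=\frac1{2\pi}\int_0^{2\pi}\gamma_t\,dt$ is a faithful positive
contraction. It sends $aD^mD^{*n}b$ to zero if $m\ne n$, and it fixes
$aD^nD^{*n}b\in B_n$, so its range lies in $B$. For $w\in N$, gauge
invariance gives $E(w^*w)\in N\cap B=0$. Hence $w=0$.
\end{proof}

\begin{thm}[Kajiwara--Watatani]
For every rational function $R$ of degree at least two, $\OR$ is simple
and purely infinite.
\end{thm}

\begin{proof}
The set
\[
 N=\{w\in\OR\ ;\ \omega(z_1wz_2)=0\text{ for all }z_1,z_2\in\OR\}
\]
is a closed two-sided ideal which does not contain $I$. It is gauge
invariant because $\omega$ is. So $N=0$ by Lemma \ref{lemma:ideal}.
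Given $w\neq0$, we can therefore find $z_1,z_2$ with
$\omega(z_1wz_2)=1$. By Lemma \ref{lemma:limit}, the element
$v=V_k^*z_1wz_2V_k$ is invertible for large $k$, and
\[
 (v^{-1}V_k^*z_1)\,w\,(z_2V_k)=I .
\]
Since $\OR$ contains $A\neq\mathbb C$, it is simple and purely
infinite.
\end{proof}

\noindent
{\bf Remark.} The relation \eqref{eq:CP} is used only once, and we did
not need to know which functions $a$ have $\phi(a)$ compact. A reader
who accepts the gauge invariant uniqueness theorem
\cite[Theorem 6.4]{Ka} needs only the first sentence of the proof of
Lemma \ref{lemma:ideal}.

\section{Examples}

The proof of Lemma \ref{lemma:limit} shows that
\[
 \omega(aD^mD^{*n}b)=\delta_{m,n}\,d^{-n}a(p)b(p).
\]
So the state is explicit as soon as the point $p$ is.

\medskip\noindent
{\bf Example 4.1.} For $R(z)=z^d$, the Julia set is the unit circle
and contains no critical point. We may take $p=e^{2\pi i\theta}$ for
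any irrational $\theta$.

\medskip\noindent
{\bf Example 4.2.} For $R(z)=z^2-2$, the critical point $0$ lies in
$J_R=[-2,2]$. We may take $p=1/2$. Indeed, $R^n(1/2)$ is an odd integer
divided by $2^{2^n}$, so these points are distinct and non-zero.

\end{document}
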